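\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title[Generic point spectrum of covers of quantum graphs]{The Generic Point Spectrum of Covers of Quantum Graphs with Arbitrary Deck Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

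\begin{abstract}
We consider the Laplacian with $\delta$-type vertex conditions on a regular cover of a compact metric graph, with no assumption on the deck group. Suppose that one cycle of the compact graph lifts to an infinite path. We prove that, for all edge lengths outside a countable union of analytic hypersurfaces, the only eigenfunctions are sine waves on closed lifts of loops. The figure eight is the only compact graph for which this can fail, and the hypothesis on a cycle cannot be dropped.

The theorem follows from a bound on the atoms of the density of states that holds for all regular covers and all finite covers. We also prove this bound for periodic Jacobi matrices. The proofs identify the mass of an atom with a Lelong number of the Fuglede--Kadison determinant.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A periodic operator on an infinite cover of a finite graph may have eigenvalues, often called flat bands. One expects them to disappear when the parameters of the operator are chosen generically. This has been confirmed mainly for two kinds of deck group.

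For universal covers, Aomoto \cite{Aomoto} and Banks, Garza-Vargas and Mukherjee \cite{BGM} described the eigenvalues of periodic Jacobi matrices, and the second paper shows that they are rare. Breuer and Levi \cite{BL} developed the corresponding theory for quantum graphs. They proved that the Laplacian on the universal cover of a compact graph with a cycle has no eigenvalues for a residual set of edge lengths. For discrete $\ZZ^d$-periodic graphs, generic absence of flat bands is due to Faust and Liu \cite{FL}, and to Faust and Kachkovskiy \cite{FK} when only the potential varies. Decorated metric graphs over $\ZZ$ are treated in \cite{Sofer}. There are also criteria that exclude eigenvalues on particular covers without any genericity \cite{BSV,LMST,Nachmias}.

The generic results for trees and for $\ZZ^d$ start by reducing to a finite problem. On a tree, every eigenvalue is produced by finite subtrees of the compact graph. Over $\ZZ^d$ there is Floquet theory. Neither reduction is available for a general group, where the point spectrum can be much wilder: the lamplighter group has a Cayley graph whose eigenvalues are dense in its spectrum \cite{GZ}. Our aim is to prove generic absence of eigenvalues without using any property of the deck group. We first fix the setting.

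Let $\Gamma=(V,E,\ell)$ be a compact connected metric graph with edge lengths $\ell\in\RR_+^E$. Loops and multiple edges are allowed. We write $E_v^-$ for the set of oriented edges leaving $v$, and $d_v=|E_v^-|$, so that a loop is counted twice. A \textit{cycle} is a closed path that repeats no vertex and no edge; a loop is a cycle. We always assume that $\Gamma$ has a cycle.

The operator is $-d^2/dx^2$ on each edge, with the \textit{$\delta$-type conditions}
\begin{equation}\label{delta}
f \text{ is continuous at } v,\qquad \sum_{e\in E_v^-}f_e'(v)=\alpha_v f(v).
\end{equation}
The constants $\alpha_v\in\RR$ are fixed. At a vertex of degree one we also allow the Dirichlet condition, and $V^\circ$ denotes the set of non-Dirichlet vertices. This is the class of operators in the genericity theorem of \cite{BL}.

A vertex with $d_v=2$ and $\alpha_v=0$ has no effect on the operator, and we assume that all such vertices have been erased. This is possible unless $\Gamma$ is the \textit{circle}, by which we mean one loop at one vertex with $\alpha_v=0$. By the \textit{figure eight} we mean two loops at one vertex with $\alpha_v=0$.

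A \textit{cover} $\Lambda$ of $\Gamma$ is given by a set $X$ of sheets and a permutation $g_e$ of $X$ for every oriented edge, where reversing the edge inverts the permutation. We consider two kinds:
\begin{itemize}
\item \textit{finite covers}, where $X$ is finite;
\item \textit{regular covers}, where $X=\Pi$ is a countable group (the deck group) and each $g_e$ is left multiplication by an element of $\Pi$.
\end{itemize}
Let $U_e$ be the unitary operator induced by $g_e$ on $\ell^2(X)$. The product of the $U_e$ along a cycle $C$ is its \textit{monodromy} $U_C$. In a regular cover, $U_C$ has infinite order exactly when $C$ lifts to infinite paths.

We denote the lifted operator on $L^2(\Lambda)$ by $\HH_\Lambda$. A function in its domain is a family of functions $f_e:[0,\ell_e]\to\ell^2(X)$. It has vertex values $\varphi(v)\in\ell^2(X)$, with $f_e(0)=\varphi(v)$ and $f_e(\ell_e)=U_e\varphi(u)$ for $e=(v,u)$. At Dirichlet vertices $\varphi$ is always taken to be zero.

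We call $\lambda=k^2$ \textit{resonant} if $\lambda=(\pi n/\ell_e)^2$ for some $e\in E$ and some integer $n\ge1$. For non-resonant $\lambda$, the vertex values determine a solution of $-f''=\lambda f$, and \eqref{delta} becomes $Q(\ell,\lambda)\varphi=0$, where
\begin{equation}\label{Q}
(Q\varphi)(v)=\alpha_v\varphi(v)+\sum_{e=(v,u)\in E_v^-}\Big(k\cot(k\ell_e)\,\varphi(v)-\frac{k}{\sin(k\ell_e)}\,U_e\varphi(u)\Big),\qquad v\in V^\circ.
\end{equation}
The operator $Q$ is holomorphic in $(\ell,\lambda)$ near every real non-resonant point, including those with $\lambda=0$.

Unlike the universal cover, a general cover can have eigenvalues that survive every perturbation of the lengths. The next example shows three ways in which this happens.

\begin{example}\label{examples}
\leavevmode
\begin{enumerate}[label=\roman*.]
\item \textit{Loops.} Let $e$ be a loop and let $\xi\neq0$ satisfy $U_e\xi=(-1)^n\xi$. The function equal to $\xi\sin(\pi nx/\ell_e)$ on $e$, and to zero elsewhere, is an eigenfunction. We call it a \textit{loop state}. In a regular cover, $e$ carries loop states if and only if $U_e$ has finite order.

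\item \textit{The necklace.} Let $\Gamma$ be the figure eight, let $\Pi=\ZZ$, and let both loops act by the generator. If $k(\ell_1+\ell_2)\in2\pi\ZZ$ and $k^2>0$ is non-resonant, then the terms of \eqref{Q} cancel in pairs. Thus $Q=0$ and $k^2$ is an eigenvalue.

\item \textit{A tree of triangles.} Let $\Gamma$ consist of two loops joined by an edge, with $\alpha=0$. Let $\Pi=(\ZZ/3)*(\ZZ/3)$, with the loops acting by the two generators and the third edge acting trivially. The spaces $\ker(U_i+U_i^*+1)$, $i=1,2$, have von Neumann dimension $2/3$, so their intersection is nonzero. On vectors with values in this intersection, $Q$ acts as the scalar matrix obtained by putting $U_1=U_2=e^{2\pi i/3}$. That matrix describes a magnetic Laplacian on $\Gamma$. Its lowest eigenvalue is smaller than $\min_e(\pi/\ell_e)^2$, because a half sine wave on a longest edge is a trial function but not an eigenfunction. Hence, for every $\ell$, the infinite graph $\Lambda$ has a non-resonant eigenvalue.
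\end{enumerate}
\end{example}

We shall prove that, on a regular cover, persistent eigenvalues require one of the features seen here: a loop of finite order, the figure eight, or finite order of all cycles.

\subsection{THE DENSITY OF STATES}

For a finite cover, let $\mathcal N$ be the algebra of all operators on $\ell^2(X)$, with the trace $\tau=\operatorname{Tr}/|X|$. For a regular cover, let $\mathcal N$ be the group von Neumann algebra of $\Pi$, with $\tau(T)=\langle T\delta_1,\delta_1\rangle$. We extend $\tau$ to square matrices over $\mathcal N$ by summing the traces of the diagonal entries. If the projection onto a closed subspace of $\ell^2(X)^n$ is such a matrix, its trace is denoted by $\dim$. We refer to \cite{Luck} for the basic properties of this dimension.

\begin{definition}
Let $\mathcal L_E=\sum_{e}\ell_e$.
\begin{enumerate}[label=\roman*.]
\item The \textit{density of states} $\mu$ of a finite cover is the eigenvalue counting measure divided by $|X|\mathcal L_E$. For a regular cover, $\mathcal L_E\,\mu(I)$ is the trace of the spectral projection $1_I(\HH_\Lambda)$ compressed to a fundamental domain.
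\item The \textit{normalized multiplicity} of $\lambda$ is $N(\lambda)=\mathcal L_E\,\mu(\{\lambda\})$.
\item For a cycle $C$, let $\rho_C$ be the spectral distribution of $U_C+U_C^*$ with respect to $\tau$, and let
\[
m(C)=\max_{t\in[-2,2]}\rho_C(\{t\}).
\]
\end{enumerate}
\end{definition}

The number $N(\lambda)$ is the von Neumann dimension of the eigenspace, so it is positive exactly when $\lambda\in\sigma_{\mathfrak p}(\HH_\Lambda)$. Taking vertex values is an equivariant isomorphism onto $\ker Q$, and therefore
\begin{equation}\label{NQ}
N(\lambda)=\dim\ker Q(\ell,\lambda)\qquad\text{for non-resonant }\lambda .
\end{equation}

The number $m(C)$ is easy to read off. In a regular cover, $m(C)=0$ if $U_C$ has infinite order, and $m(C)\le2/n$ if it has order $n$. In a finite cover where the preimage of $C$ has $j$ components, $m(C)\le 2j/|X|$.

\subsection{MAIN RESULTS}

\begin{definition}
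A subset of $\RR^n$ is \textit{thin} if it is contained in a countable union of real-analytic submanifolds of positive codimension. A statement holds \textit{generically} if it holds outside a thin set.
\end{definition}

A thin set is meagre and has Lebesgue measure zero. Its preimage under a surjective linear map is thin, so nothing was lost by erasing vertices of degree two.

\begin{theorem}\label{main}
Let $\Gamma$ be a compact graph with $\delta$-type conditions, other than the figure eight. Let $\Lambda$ be a regular cover of $\Gamma$, with any deck group, in which some cycle of $\Gamma$ lifts to an infinite path. Then, for generic $\ell$, every eigenfunction of $\HH_\Lambda$ is a loop state. In particular, if $\Gamma$ has no loop whose monodromy has finite order, then generically
\[
\sigma_{\mathfrak p}(\HH_\Lambda)=\emptyset .
\]
\end{theorem}

This is the case $m(C)=0$ of the following theorem, which says that any one cycle controls the multiplicities on the whole cover.

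\begin{theorem}\label{bound}
Let $\Gamma$ be a compact graph with $\delta$-type conditions, other than the circle and the figure eight. Let $\Lambda$ be a regular or a finite cover of $\Gamma$, and let $C$ be a cycle of $\Gamma$. Then, for generic $\ell$:
\begin{enumerate}[label=\roman*.]
\item $N(\lambda)\le m(C)$ for every non-resonant $\lambda\in\RR$.
\item If $\lambda=(\pi n/\ell_e)^2$ is resonant, then every eigenfunction with eigenvalue $\lambda$ is a loop state on $e$. Thus $N(\lambda)=\dim\ker(U_e-(-1)^n)$ if $e$ is a loop, and $N(\lambda)=0$ otherwise.
\end{enumerate}
\end{theorem}

For a finite cover, part (i) bounds the multiplicities by twice the number of lifts of $C$, however many sheets there are. The factor two is needed, since conjugate characters of a cyclic deck group contribute the same eigenvalues. For $\Lambda=\Gamma$ we have $m(C)=1$, and we recover, for these graphs, the generic simplicity proved by Friedlander \cite{Friedlander} and by Berkolaiko and Liu \cite{BLiu}.

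\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[label=\roman*.]
\item Let $\Lambda$ be a connected regular cover whose deck group $\Pi\ne\{1\}$ is torsion-free. If $\Gamma$ is not the figure eight, then generically every eigenfunction is a loop state.
\item If moreover $\Pi$ is left-orderable, then the same holds for every $\Gamma$, unless $\Lambda$ is the necklace.
\item Given $\Gamma$ and $\alpha$, a single thin set of lengths serves in Theorem~\ref{bound} for all finite covers and all regular covers with sofic deck group.
\end{enumerate}
\end{corollary}

For free groups, part (ii) contains the genericity theorem of \cite{BL}, and shows that it also holds for almost every $\ell$. For $\Pi=\ZZ^d$, Floquet theory excludes singular continuous spectrum \cite[Ch.~4]{BK}. Hence a connected $\ZZ^d$-periodic quantum graph without loops, other than the necklace, generically has purely absolutely continuous spectrum.

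The method applies equally to discrete graphs. Given real edge weights $a\in\RR^E$ and a potential $b\in\RR^V$, the periodic Jacobi matrix on the cover is
\[
(J(a,b)\varphi)(v)=b_v\varphi(v)+\sum_{e=(v,u)\in E_v^-}a_eU_e\varphi(u).
\]

\begin{theorem}\label{jacobi}
Consider a regular or a finite cover of a finite connected graph $(V,E)$, and let $C$ be a cycle of that graph. For generic $(a,b)$,
\[
\dim\ker(J(a,b)-\lambda)\le m(C)\qquad\text{for all }\lambda\in\RR .
\]
In particular, if some cycle lifts to an infinite path, then generically $J(a,b)$ has no eigenvalues.
\end{theorem}

This extends the generic absence of flat bands in \cite{FL} from $\ZZ^d$ to every nontrivial torsion-free group, and to many groups with torsion.

\begin{remark}
Three questions are left open. We do not treat potentials on the edges. When all cycles have finite order, we bound the persistent eigenvalues but do not classify them. For the figure eight, we give a complete answer only when the deck group is left-orderable.
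\end{remark}

Let us describe the proof. For a compact graph, generic statements can be deduced from the geometry of the zero set of the secular polynomial. This approach is due to Colin de Verdi\`ere \cite{CdV}, Kurasov and Sarnak (see \cite{Kurasov}), and Alon \cite{Alon}. An infinite cover has no secular polynomial, but it has a Fuglede--Kadison determinant, whose logarithm is plurisubharmonic by a theorem of Brown \cite{Brown}. We show that its Lelong numbers at real points are the multiplicities $N(\lambda)$. By Siu's theorem \cite{Siu}, a persistent eigenvalue then gives rise to a compact complex hypersurface in the space of edge parameters.

Such a hypersurface must pass through complex points at which all edges are decoupled, except for those of $C$ and of one path attached to it. (Weak coupling is also the starting point of \cite{FK}.) At these points the only trace of the deck group is the cyclic group generated by $U_C$, and the determinant can be computed.

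Section~2 develops these tools. Section~3 contains the proofs of Theorems~\ref{main}, \ref{bound} and \ref{jacobi}, and of Corollary~\ref{cor}.

\section{AUXILIARY RESULTS}

We begin by recalling the facts that we need about determinants and about Lelong numbers. For a square matrix $T$ over $\mathcal N$, let $\sigma_T$ be the spectral distribution of $|T|$ with respect to $\tau$. The \textit{Fuglede--Kadison determinant} is defined by
\[
\log\Delta(T)=\int_{[0,\infty)}\log t\,d\sigma_T(t)\in[-\infty,\infty).
\]

\begin{lemma}[\cite{FuKa,Brown}]\label{det}
\leavevmode
\begin{enumerate}[label=\roman*.]
\item $\Delta(ST)=\Delta(S)\Delta(T)$, and the determinant of a block triangular matrix is the product of the determinants of its diagonal blocks.
\item If $T=T(U)$ is a matrix of Laurent polynomials in a unitary $U\in\mathcal N$, then $\log\Delta(T)$ is the integral of $\log|\det T(\omega)|$ against the spectral distribution of $U$.
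\item If $\|T\xi\|\le\varepsilon\|\xi\|$ on a subspace of dimension $d$, then $\sigma_T([0,\varepsilon])\ge d$.
\item If $T(w)$ is holomorphic on a connected complex manifold, then $\log\Delta(T(w))$ is plurisubharmonic or identically $-\infty$.
\end{enumerate}
\end{lemma}

Part (iii) is the min-max principle. Part (iv) follows by letting $\varepsilon\downarrow0$ in the one-variable identity
\[
\partial\bar\partial\,\tau\log(T^*T+\varepsilon)=\varepsilon\,\tau\big(T'^*(TT^*+\varepsilon)^{-1}T'(T^*T+\varepsilon)^{-1}\big)\ge0 .
\]

The \textit{Lelong number} of a plurisubharmonic function $h$ at $w$ is
\[
\nu(h,w)=\sup\{\gamma\ge0:\ h(w')\le\gamma\log|w'-w|+O(1)\text{ as }w'\to w\}.
\]
It is unchanged by a holomorphic change of coordinates and by adding a locally bounded function. It does not decrease when $h$ is restricted to a submanifold through $w$. In one variable it is the mass that the Riesz measure of $h$ gives to $\{w\}$. These facts, and the theorems of Remmert and Chow used below, can be found in \cite{Demailly}.

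\begin{lemma}[Siu \cite{Siu}]\label{siu}
If $h$ is plurisubharmonic on a connected complex manifold, $h\not\equiv-\infty$, and $\gamma>0$, then $\{w:\nu(h,w)\ge\gamma\}$ is a proper closed analytic subset.
\end{lemma}

The link with eigenvalues is the following inequality.

\begin{lemma}\label{lower}
If $T(w)$ is a holomorphic family of square matrices over $\mathcal N$, then
\[
\nu(\log\Delta(T),w)\ge\dim\ker T(w).
\]
\end{lemma}

\begin{proof}
Let $d=\dim\ker T(w)$. On this kernel, $T(w')$ has norm $O(|w'-w|)$. By Lemma~\ref{det}(iii), $\sigma_{T(w')}$ gives mass at least $d$ to an interval $[0,O(|w'-w|)]$. Its remaining mass lies in a bounded interval. Hence $\log\Delta(T(w'))\le d\log|w'-w|+O(1)$.
\end{proof}

For the family $Q$ there is equality at real points.

\begin{proposition}\label{analytic}
At every real non-resonant point $(\ell,\lambda)$, the Lelong number of $\log\Delta(Q)$ equals $N(\lambda)$. Consequently, for every $\gamma>0$,
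\[
B_\gamma=\{(\ell,\lambda)\text{ non-resonant}:\ N(\lambda)\ge\gamma\}
\]
is a real-analytic subset of the set of non-resonant points.
\end{proposition}

\begin{proof}
One inequality is Lemma~\ref{lower} together with \eqref{NQ}. For the other, fix $\ell$ and let $R=-\partial_\lambda Q(\ell,\lambda)$. Green's formula gives $\langle R\varphi,\varphi\rangle=\|f_\varphi\|^2$, where $f_\varphi$ solves $-f''=\lambda f$ on each edge and has vertex values $\varphi$. On an edge, the $L^2$ norm of a solution controls its endpoint values, so $R$ is positive and invertible.

The operator $S=R^{-1/2}Q(\ell,\lambda)R^{-1/2}$ is self-adjoint, so $\|(S-i\eta)^{-1}\|\le1/\eta$ for $\eta>0$. Thus
\[
R^{-1/2}Q(\ell,\lambda+i\eta)R^{-1/2}=S-i\eta+O(\eta^2)=(S-i\eta)(1+O(\eta)).
\]
By Lemma~\ref{det}(i),
\[
\log\Delta(Q(\ell,\lambda+i\eta))=\frac12\int\log(t^2+\eta^2)\,d\sigma_S(t)+O(1).
\]
In particular $\log\Delta(Q)\not\equiv-\infty$ near $(\ell,\lambda)$. Divide by $\log\eta$ and let $\eta\downarrow0$. By dominated convergence the limit is $\sigma_S(\{0\})=N(\lambda)$, so the Lelong number is at most $N(\lambda)$. The last assertion follows from Lemma~\ref{siu}.
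\end{proof}

We now replace the lengths by parameters that range over a compact space.

\begin{notation}\label{notationM}
For $x\in(\CC^*)^E$ and $k\in\CC^*$ put
\[
c_e=\tfrac12(x_e+x_e^{-1}),\qquad s_e=\tfrac12(x_e-x_e^{-1}),\qquad \beta_v=\frac{i\alpha_v}{k},\qquad r_v=d_v+\beta_v ,
\]
so that $c_e^2-s_e^2=1$. Define $M=M(x,k)$ by
\begin{equation}\label{M}
(M\varphi)(v)=\beta_v\varphi(v)+\sum_{e=(v,u)\in E_v^-}\big(c_e\varphi(v)-s_eU_e\varphi(u)\big),\qquad v\in V^\circ .
\end{equation}
Let $x(\ell,k)$ be the point with coordinates $x_e=i\cot(k\ell_e/2)$. There $c_e=i\cot(k\ell_e)$ and $s_e=i/\sin(k\ell_e)$, and hence
\begin{equation}\label{QM}
Q(\ell,k^2)=-ik\,M(x(\ell,k),k).
\end{equation}
\end{notation}

An edge with $x_e=\pm1$ does not couple its endpoints: it only adds $\pm1$ to the diagonal at each end. In particular, at $x=\one=(1,\dots,1)$ the matrix $M$ is diagonal, with entries $r_v$. These are nonzero for real $k$.

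To include the values $x_e=0,\infty$, choose an orientation $e=(v,u)$ of each edge and set $D_e^\pm\varphi=\varphi(v)\pm U_e\varphi(u)$. Then
\begin{equation}\label{MD}
M=\beta+\frac12\sum_{e\in E}\Big(x_e(D_e^-)^*D_e^-+x_e^{-1}(D_e^+)^*D_e^+\Big).
\end{equation}
Write $x_e=p_e/q_e$. Let $A(p,q,k)$ be the square matrix that maps $(\varphi,(\xi_e),(\eta_e))$ to
\[
\Big(\beta\varphi+\tfrac12\sum_e\big((D_e^-)^*\xi_e+(D_e^+)^*\eta_e\big),\ \ (q_e\xi_e-p_eD_e^-\varphi)_e,\ \ (p_e\eta_e-q_eD_e^+\varphi)_e\Big).
\]
It is holomorphic on $(\CC^2)^E\times\CC^*$. Eliminating $\xi_e$ and $\eta_e$ gives
\begin{equation}\label{AM}
\log\Delta(A)=\log\Delta(M)+\sum_e\log|p_eq_e|\qquad\text{when all }p_eq_e\ne0 .
\end{equation}
Multiplying a pair $(p_e,q_e)$ by $z\in\CC^*$ adds $2\log|z|$ to $\log\Delta(A)$. The Lelong number of $\log\Delta(A)$ is therefore a well defined function $\nu(x,k)$ on $(\PP^1)^E\times\CC^*$, and it may be computed in any of the standard charts. By Lemma~\ref{siu}, applied jointly in $(x,k)$, each set
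\[
Y_\gamma(k)=\{x\in(\PP^1)^E:\ \nu(x,k)\ge\gamma\}
\]
is a closed analytic subset of $(\PP^1)^E$.

Near a non-resonant point with $k\neq0$, the map $(\ell,k^2)\mapsto(x(\ell,k),k)$ is biholomorphic. Thus Proposition~\ref{analytic}, \eqref{QM} and \eqref{AM} give, at real non-resonant points,
\begin{equation}\label{BY}
(\ell,k^2)\in B_\gamma\iff x(\ell,k)\in Y_\gamma(k).
\end{equation}

For the rest of this section we fix a cycle $C$ and write $\rho=\rho_C$. We bound Lelong numbers from above by means of the next lemma.

\begin{lemma}\label{pencil}
Let $\Psi_t$, $t\in[-2,2]$, be nonzero polynomials in one variable that depend affinely on $t$. Suppose that $\Psi_t$ and $\Psi_{t'}$ have no common zero for $t\ne t'$, and that the zeros of $\Psi_t$ are simple whenever $t$ is an atom of $\rho$. Then all Lelong numbers of $\int\log|\Psi_t|\,d\rho(t)$ are at most $m(C)$.
\end{lemma}

\begin{proof}
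The functions $\log|\Psi_t|$ are bounded in $L^1_{\mathrm{loc}}$. By Fubini's theorem, the Riesz measure of the integral gives a point $w$ the mass $\int\operatorname{ord}_w\Psi_t\,d\rho(t)$. The integrand is nonzero for at most one $t$, and it equals $1$ there if that $t$ is an atom.
\end{proof}

Fix a connected spanning subgraph $F$ of $\Gamma$ whose only cycle is $C$. The following lemma is the main step of the proof.

\begin{lemma}\label{fiber}
Suppose that $\Gamma$ is neither the circle nor the figure eight, and let $\gamma>m(C)$. For all but countably many $k\in\CC^*$ the following holds. For every edge $e$ of $F$ there is $x'\in(\CC^*)^{E\setminus\{e\}}$ such that the line $\{x'\}\times\PP^1$ does not meet $Y_\gamma(k)$.
\end{lemma}

\begin{proof}
We discard the values of $k$ for which $r_v\in\{0,2\}$ for some $v\in V^\circ$. They are finite in number, because no vertex has both $d_v=2$ and $\alpha_v=0$.

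We shall choose $x'$ equal to $1$ outside a subgraph that contains $e$ and consists of $C$ and at most one path attached to $C$. Edges outside this subgraph contribute only constants to the diagonal of $M$. After conjugation by a diagonal unitary matrix, all edges of the subgraph carry the identity, except for one edge of $C$, which carries $U_C$.

Let $M_\omega$ be the scalar matrix obtained on replacing $U_C$ by a number $\omega$ of modulus one, and put $t=\omega+\bar\omega$. In the expansion of $\det M_\omega$, only the terms that go around $C$ depend on $\omega$. Therefore
\begin{equation}\label{expand}
\det M_\omega=(\text{terms independent of }t)-t\Big(\prod_{e'\in C}s_{e'}\Big)\det M_\omega|_{V^\circ\setminus C}.
\end{equation}
By \eqref{MD}, the coefficients of $x_e$ and $x_e^{-1}$ in $M_\omega$ have rank at most one. So, with $x_e=p/q$,
\[
\Psi_t(p,q)=pq\det M_\omega
\]
is a quadratic form in $(p,q)$, and it is affine in $t$. By \eqref{AM} and Lemma~\ref{det}(ii), the restriction of $\log\Delta(A)$ to our line is
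\[
\mathrm{const}+\int\log|\Psi_t|\,d\rho(t).
\]
This holds first for $pq\ne0$, and then everywhere, since subharmonic functions that agree almost everywhere are equal. Restriction does not decrease Lelong numbers. It thus suffices to choose $x'$ so that the zeros of the $\Psi_t$ in $\PP^1$ satisfy the hypotheses of Lemma~\ref{pencil}.

\medskip
\noindent\textit{Case 1: $e$ is not a loop.} First take $x'=\one$. Using $c_e^2-s_e^2=1$, we get $\det M_\omega=a c_e+b$, with $a,b$ independent of $t$. At $x_e=\pm1$ the matrix is diagonal, with entries $r_v$ or $r_v-2$. Hence $b\pm a\neq0$. The form
\[
\Psi_t=\tfrac a2(p^2+q^2)+b\,pq
\]
has discriminant $b^2-a^2\ne0$. It has two simple zeros in $\PP^1$, and neither of them is $\pm1$. As $t$ ranges over a compact set, both properties persist for all $t$ when $x'$ is close to $\one$.

If $e\in C$, let the subgraph be $C$. Otherwise, let it be $C$ together with the path in $F$ that leaves $C$ at a vertex $w$ and ends with the edge $e$. For each $e'\ne e$ in the subgraph, move $x_{e'}$ slightly away from $1$, so that $s_{e'}\neq0$. It remains to exclude common zeros.

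Suppose that $e\in C$. By \eqref{expand}, $\Psi_t-\Psi_{t'}$ is a nonzero multiple of $p^2-q^2$ when $t\neq t'$. Its zeros are $\pm1$, and these are not zeros of $\Psi_t$.

Suppose that $e\notin C$. We eliminate the vertices of the path by Schur complements, starting from its far end $v$. The edge $e$ and the vertex $v$ contribute to the diagonal entry of the preceding vertex the amount
\begin{equation}\label{mobius}
c_e-\frac{s_e^2}{c_e+r_v-1}=\frac{G_1}{G_2},\qquad (G_1,G_2)=\big((r_v-1)c_e+1,\ c_e+r_v-1\big).
\end{equation}
If $v$ is a Dirichlet vertex, we take $(G_1,G_2)=(c_e,1)$ instead. In both cases $G_1$ and $G_2$ are linearly independent affine functions of $c_e$; in the first case this is because $(r_v-1)^2\ne1$.

Eliminating the next vertex $u$, together with the edge $e'$ leading from it towards $C$, replaces $(G_1,G_2)$ by
\[
\big(c_{e'}\widetilde G-s_{e'}^2G_2,\ \widetilde G\big),\qquad \widetilde G=G_1+(r_u-2+c_{e'})G_2 .
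\]
This linear substitution has determinant $s_{e'}^2\neq0$, so independence is preserved. At each stage, $G_2$ is the determinant of the block eliminated so far. On reaching $w$ we obtain
\begin{equation}\label{stick}
\det M_\omega=\kappa\big(\theta\,G_1+(\zeta-st)\,G_2\big).
\end{equation}
Here $\kappa\ne0$ is the product of the $r_v$ over the vertices of $V^\circ$ outside the subgraph, $\zeta$ is a constant, and $s=\prod_{e'\in C}s_{e'}\ne0$. The number $\theta$ is the determinant of the block of $C\setminus\{w\}$. It is close to $\prod_{v\in C\setminus\{w\}}r_v$, and so it is nonzero.

By \eqref{stick}, a common zero of $\Psi_t$ and $\Psi_{t'}$ would be a common zero of $pq\,G_1$ and $pq\,G_2$. These are independent linear combinations of $p^2+q^2$ and $pq$, which have no common zero in $\PP^1$.

\medskip
\noindent\textit{Case 2: $e$ is a loop.} Then $e=C$. Let $v$ be its vertex. At $x'=\one$, up to a nonzero constant, $\det M_\omega=y+2c_e-ts_e$ with $y=r_v-2$. That is,
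\[
\Psi_t=(1-\tfrac t2)p^2+y\,pq+(1+\tfrac t2)q^2 .
\]
A common zero of two of these forms must satisfy $p=\pm q$, and the discriminant of $\Psi_t$ is $y^2-4+t^2$. So Lemma~\ref{pencil} applies provided that
\begin{equation}\label{ycond}
y\ne\pm2,\qquad\text{and}\qquad y^2\neq4-t^2\ \text{ for every atom $t$ of }\rho .
\end{equation}
This excludes a countable subset of $[-2,2]$.

If $\Gamma$ has another vertex, there is an edge $e'$ at $v$ that is not a loop. We add it to the subgraph and let $x_{e'}$ vary. By \eqref{mobius}, applied to $e'$, this multiplies the determinant by $G_2$ and replaces $y$ by $r_v-3+G_1/G_2$. The latter is a nonconstant M\"obius function of $c_{e'}$. We choose $x_{e'}$ so that $G_2\ne0$ and $y$ is not real.

If $v$ is the only vertex, then $y=2|E|-2+i\alpha_v/k$. For $\alpha_v\ne0$, condition \eqref{ycond} holds for all but countably many $k$. For $\alpha_v=0$ our hypothesis gives $|E|\ge3$, so $y\ge4$.
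\end{proof}

Lemma~\ref{fiber} gives no information about the edges outside $F$. We deal with those by shrinking $F$.

\begin{lemma}\label{shrink}
Let $F'$ be a connected spanning subgraph of $\Gamma$ containing $C$, and let $\gamma>m(C)$. Fix $\lambda\in\RR$, and fix lengths outside $F'$ for which $\lambda$ is not resonant. Give every edge of $F'$ the length $\varepsilon$. Then $N(\lambda)<\gamma$ for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
For small $\varepsilon$ the point is non-resonant. By \eqref{Q}, as $\varepsilon\to0$ the operator $\varepsilon Q$ converges in norm to
\[
L=\sum_{e\in F'}(D_e^-)^*D_e^- .
\]
A vector $\varphi\in\ker L$ satisfies $\varphi(v)=U_e\varphi(u)$ on every edge of $F'$. It is therefore determined by its value at one vertex of $C$, and this value is fixed by $U_C$. Hence $\dim\ker L\le\rho(\{2\})\le m(C)$.

Choose $\delta>0$ with $\sigma_L([0,\delta])<\gamma$. Once $\|\varepsilon Q-L\|\le\delta$, Lemma~\ref{det}(iii) gives $\dim\ker Q\le\sigma_L([0,\delta])$.
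\end{proof}

Finally, we treat the resonant energies. The figure eight is allowed here.

\begin{lemma}\label{resonant}
If $\Gamma$ is not the circle, then the conclusion of Theorem~\ref{bound}(ii) holds for generic $\ell$.
\end{lemma}

\begin{proof}
Outside a thin set all ratios of distinct edge lengths are irrational, so a given $\lambda$ is resonant for at most one edge. Fix an edge $e=(v,u)$ and $n\ge1$, and put $k=\pi n/\ell_e$ and $\epsilon=(-1)^n$. It suffices to find a thin set for this pair $(e,n)$.

On $e$, an eigenfunction has the form $\varphi(v)\cos kx+\xi\sin kx$. Its vertex values therefore lie in
\[
\mathcal K=\{\varphi:\ \varphi(v)=\epsilon U_e\varphi(u)\}.
\]
The outgoing derivatives along $e$ are $k\xi$ at $v$ and $-\epsilon kU_e^*\xi$ at $u$. When the conditions \eqref{delta} are paired with $\psi\in\mathcal K$, these two terms contribute $k\langle\xi,\psi(v)-\epsilon U_e\psi(u)\rangle=0$.

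Let $P$ be the projection onto $\mathcal K$, and let $M'$ be the matrix \eqref{M} with the terms of $e$ removed. We have shown that $\varphi$ lies in the kernel of
\[
T(x',k)=PM'(x',k)P+(1-P),
\]
where $x'$ consists of the coordinates of $x(\ell,k)$ other than $x_e$. The family $T$ is holomorphic on $(\CC^*)^{E\setminus\{e\}}\times\CC^*$.

We claim that $T(\one,k)$ is invertible for $k>0$. The matrix $M'(\one,k)$ is diagonal, with entries $d_w'+\beta_w$, where $d'_w$ is the degree of $w$ after $e$ is removed and $\beta_w$ is imaginary. If $|E|=1$, then $M'=\beta_v\neq0$, since $\Gamma$ is not the circle. If $|E|\ge2$, then $d_w'=0$ is possible only at a leaf of $\Gamma$ that is an endpoint of $e$. Vectors in $\mathcal K$ have the same norm at the two ends of $e$. Hence $\operatorname{Re}\langle M'\varphi,\varphi\rangle\ge\frac12\|\varphi\|^2$ on $\mathcal K$, and the claim follows.

Thus $\log\Delta(T)\not\equiv-\infty$. By Lemmas~\ref{siu} and \ref{lower}, the set where $\ker T\ne\{0\}$ lies in a countable union of proper analytic subsets. The map $\ell\mapsto(x',k)$ extends to a local biholomorphism, so the corresponding set of real lengths is thin.

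For all other lengths $\varphi=0$, and the eigenfunction vanishes on every edge except $e$. If $e$ is not a loop, then at least one of its endpoints belongs to $V^\circ$, and \eqref{delta} there gives $\xi=0$. If $e$ is a loop, then \eqref{delta} reads $\xi=\epsilon U_e^*\xi$, and the eigenfunction is a loop state.
\end{proof}

\section{PROOF OF THE MAIN THEOREMS}

We use two standard facts of real-analytic geometry. A real-analytic set is a countable union of analytic submanifolds. The image in $\RR^n$ of an analytic manifold of dimension less than $n$, under an analytic map, is thin; this follows from the constant rank theorem by induction on the dimension.

\begin{proof}[Proof of Theorem~\ref{bound}]
Part (ii) is Lemma~\ref{resonant}. For part (i), fix $\gamma>m(C)$. We prove that the real-analytic set $B_\gamma$ has dimension at most $|E|-1$. Its projection to the space of lengths is then thin, and the theorem follows by taking the union over $\gamma=m(C)+1/j$, $j\ge1$.

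Write $B_\gamma(\lambda)=\{\ell:(\ell,\lambda)\in B_\gamma\}$.

\medskip
\noindent\textit{Step 1: for every $\lambda$, the set $B_\gamma(\lambda)$ has empty interior.} Suppose that it has an interior point. If $\lambda=k^2\ne0$, then by \eqref{BY} and complexification $Y_\gamma(k)$ contains an open set, so it is all of $(\PP^1)^E$. By \eqref{BY} again, $B_\gamma(\lambda)$ contains every $\ell$ for which $\lambda$ is non-resonant. If $\lambda=0$, the same conclusion holds because $B_\gamma(0)$ is a real-analytic subset of the connected set $\RR_+^E$. In both cases this contradicts Lemma~\ref{shrink} with $F'=\Gamma$.

\medskip
\noindent\textit{Step 2: for all but countably many $\lambda$, the set $B_\gamma(\lambda)$ contains no analytic submanifold of dimension $|E|-1$.} Let $\lambda=k^2\ne0$, with $k$ as in Lemma~\ref{fiber}, and suppose that there is such a submanifold. By \eqref{BY}, its complexification is mapped into $Y_\gamma(k)$. Lemma~\ref{fiber} shows that $Y_\gamma(k)$ is a proper subset of $(\PP^1)^E$. Hence it has an irreducible component $Z$ of codimension one that contains $x(\ell^0,k)$ for some $\ell^0\in B_\gamma(\lambda)$.

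Let $e$ be an edge of $F$, and let $\pi_e$ be the projection that forgets $x_e$. Since $Z$ is compact, Remmert's proper mapping theorem shows that $\pi_e(Z)$ is an irreducible analytic set. It omits the point $x'$ of Lemma~\ref{fiber}. Thus $\pi_e(Z)\times\PP^1$ is a proper irreducible analytic set containing the hypersurface $Z$, and so
\[
Z=\pi_e(Z)\times\PP^1 .
\]
It follows that membership in $Z$ does not depend on any of the coordinates $x_e$, $e\in F$.

Starting from $\ell^0$, change all the lengths in $F$ to a small $\varepsilon$. The new point $x(\ell,k)$ still lies in $Z$, so $N(\lambda)\ge\gamma$ by \eqref{BY}. This contradicts Lemma~\ref{shrink} with $F'=F$.

\medskip
\noindent\textit{Step 3.} Suppose that $B_\gamma$ contains a connected analytic submanifold $S$ of dimension $|E|$. If $\lambda$ is constant on $S$, then $B_\gamma(\lambda)$ has an interior point, contrary to Step~1. Otherwise $\lambda$ is a submersion on an open part of $S$. Then $B_\gamma(\lambda)$ contains an analytic submanifold of dimension $|E|-1$ for every $\lambda$ in some interval, contrary to Step~2. Hence $B_\gamma$ has dimension at most $|E|-1$.
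\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Gamma$ is the circle, then $\Lambda$ is a union of copies of the real line, and there are no eigenvalues. Otherwise, let $C$ be a cycle that lifts to an infinite path. Then $U_C$ is a direct sum of bilateral shifts, so $\rho_C$ is the arcsine law and $m(C)=0$. By Theorem~\ref{bound}(i), generically there are no non-resonant eigenvalues. By Theorem~\ref{bound}(ii), the remaining eigenfunctions are loop states.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Choose a spanning tree of $\Gamma$, and label the sheets so that $g_e=1$ on its edges. Since $\Lambda$ is connected, the remaining $g_e$ generate $\Pi$. Each of them is the monodromy of a cycle. One of them is nontrivial, and hence has infinite order. Now apply Theorem~\ref{main}.

(ii) Only the figure eight remains. Let $g_1,g_2$ be the elements attached to its loops, with $g_1\ne1$. If $g_2=g_1^{\pm1}$, then $\Lambda$ is the necklace. Otherwise, for every non-resonant $\lambda$, the coefficient of $g_1$ in \eqref{Q} is nonzero. So $Q$ is a nonzero element of the group ring $\CC[\Pi]$. Linnell \cite{Linnell} proved that, for a left-orderable group, every nonzero element of $\CC[\Pi]$ acts injectively on $\ell^2(\Pi)$. Thus there are no non-resonant eigenvalues. The resonant ones are covered by Lemma~\ref{resonant}.

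(iii) There are countably many finite covers, so a single thin set serves for all of them and for all cycles. Fix $\ell$ outside this set, and let $\Lambda$ have a sofic deck group. By the definition of soficity, there are finite covers $\Lambda_j$ such that the trace of every word in the $U_e$ on $\Lambda_j$ converges to its trace on $\Lambda$.

We use the approximation theorem of Jaikin-Zapirain \cite{JZ}. It states that, in this situation, $\dim\ker$ converges for every matrix whose entries are complex linear combinations of words. Writing each $f_e$ in a basis of solutions of $-f''=\lambda f$ turns the vertex conditions into such a matrix. Hence $N_j(\lambda)\to N(\lambda)$ for every $\lambda$. Likewise $\dim\ker(U_e\mp1)$ converges. This gives the formula for $N(\lambda)$ in Theorem~\ref{bound}(ii), and so the loop states fill the eigenspace. Finally, the measures $\rho_C$ of the $\Lambda_j$ converge weakly to that of $\Lambda$. Therefore $\limsup_j m_j(C)\le m(C)$, which gives Theorem~\ref{bound}(i).
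\end{proof}

\begin{proof}[Proof of Theorem~\ref{jacobi}]
Fix $\gamma>m(C)$, and let $(a,b)$ range over $\CC^E\times\CC^V$. Let $Y$ be the set where the Lelong number of $\log\Delta(J(a,b))$ is at least $\gamma$. By Lemma~\ref{siu} it is a proper analytic set. It is a cone, because $J$ is linear in $(a,b)$.

If $\dim\ker(J(a,b)-\lambda)\ge\gamma$, then $(a,b-\lambda\one)\in Y$ by Lemma~\ref{lower}. It is therefore enough to show that $Y$ has codimension at least two. Indeed, its real points then form a set of real codimension at least two, and the union of their translates by the vectors $(0,\lambda\one)$ is thin.

Suppose that $Y$ has a component of codimension one. By Chow's theorem, this component is the zero set of a nonconstant homogeneous polynomial $f(a,b)$. The matrix $J(0,b)$ is invertible when all $b_v\neq0$, so $f(0,b)\neq0$ at such points. Hence $f(0,b)$ is a nonzero multiple of a monomial. Its degree is $\deg f\ge1$, so it involves some variable $b_v$.

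Join $v$ to $C$ by a shortest path, which is empty if $v\in C$. Set $a_e=\varepsilon$ on this path and on $C$, and $a_e=0$ elsewhere. Set $b_u=1$ for $u\ne v$, and let $b_v$ vary. For small $\varepsilon\ne0$, the restriction of $f$ to this line is a nonconstant polynomial. So the line meets $Y$.

On the other hand, as in the proof of Lemma~\ref{fiber}, the restriction of $\log\Delta(J)$ to the line is $\int\log|\Psi_t|\,d\rho_C(t)$. Eliminating the path gives, as in \eqref{stick},
\[
\Psi_t=\theta\,G_1+(\zeta\pm\varepsilon^{|C|}t)\,G_2 ,
\]
where $\theta$ is close to $1$ and $\zeta$ is a constant. If $v\in C$, then $(G_1,G_2)=(b_v,1)$. Otherwise, the pair is obtained from $(-\varepsilon^2,b_v)$ by repeating the invertible substitution
\[
(G_1,G_2)\longmapsto(-\varepsilon^2G_2,\ G_1+G_2).
\]
In both cases $G_1$ and $G_2$ are linearly independent affine functions of $b_v$. So the $\Psi_t$ are nonzero polynomials of degree at most one, and no two of them have a common zero. By Lemma~\ref{pencil}, all Lelong numbers on the line are at most $m(C)<\gamma$. The line therefore misses $Y$, a contradiction.
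\end{proof}

\end{document}
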